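\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\textup{mix}}}
\newcommand{\trel}{t_{\textup{rel}}}

\title{Cutoff on random trees without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the mixing time and the relaxation time of the simple random walk on random trees. For a uniform tree with any given degree sequence, their ratio has a universal Gaussian tail, and this order of decay is optimal. This rules out cutoff on all Galton--Watson trees conditioned on their size. For supercritical Galton--Watson trees truncated at a given height, we show that the ratio is tight whenever the offspring mean is finite, and that no weaker moment condition suffices. We also construct an offspring distribution, with finite moments of all orders below one, for which cutoff occurs almost surely on survival.
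\end{abstract}

\noindent\textbf{Keywords:} Random walk, random trees, relaxation time, mixing time, cutoff\\
\textbf{MSC 2020:} 60J27, 60J80, 60K37

\section{Introduction and main results}

Peres and Sousi \cite{PS} showed that the simple random walk on a sequence of trees can converge to equilibrium abruptly, that is, with cutoff. Gantert, Nestoridi and Schmid \cite{GNS} proved that this does not happen in three natural models: supercritical Galton--Watson trees truncated at generation $n$, Galton--Watson trees conditioned to have $n$ sites, and spherically symmetric trees. They assume finite offspring variance in the first two models and bounded degrees in the third. Chiclana and Peres \cite{CP} removed the assumption on the degrees. In this article, we ask what is needed in the two random models. The answer is summarized in the following theorem.

\begin{theorem}\label{thm:main}
Let $(G_n)$ be one of the following families of random trees:
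\begin{itemize}
\item A Galton--Watson tree with offspring mean $m\in(1,\infty)$, conditioned on survival and truncated at generation $n$.
\item Galton--Watson trees conditioned to have $n$ sites, with arbitrary offspring distributions, which may depend on $n$.
\item Uniform labeled trees with arbitrary prescribed degree sequences.
\end{itemize}
Then, for any deterministic subsequence (including the full sequence), the simple random walk almost surely has no cutoff along this subsequence. In the first case, the statement is false in general for $m=\infty$.
\end{theorem}

We work in the setup of \cite{GNS}. The walk on a finite tree $G=(V,E)$ runs in continuous time and crosses each edge at rate $1$, so its stationary distribution $\pi$ is uniform. With $p_t$ denoting its transition kernel, the $\varepsilon$-\textbf{mixing time} is
\[
\tmix(\varepsilon):=\inf\Big\{t\ge0\colon \max_{x\in V}\|p_t(x,\cdot)-\pi\|_{\textup{TV}}\le\varepsilon\Big\},
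\]
and $\tmix:=\tmix(1/4)$. The \textbf{relaxation time} $\trel$ is the inverse of the spectral gap. A sequence of trees has \textbf{cutoff} if $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$. We set
\[
\kappa(G):=\tmix/\trel .
\]
By a theorem of Basu, Hermon and Peres \cite[Theorem 1]{BHP}, stated for the present model in \cite[Lemma 3.3]{GNS},
\begin{equation}\label{eq:BHP}
(G_n)\text{ has cutoff if and only if }\kappa(G_n)\to\infty .
\end{equation}
Our first quantitative result makes no assumption on the degrees.

\begin{theorem}\label{thm:degrees}
There are universal constants $c,C>0$ with the following properties. If $G$ is uniform among the trees on $\{1,\dots,n\}$, $n\geq2$, with a given degree sequence, then
\begin{equation}\label{eq:gauss}
\P(\kappa(G)>K)\le Ce^{-cK^2}\qquad\text{for all }K\ge1 .
\end{equation}
The same bound holds for every Galton--Watson tree conditioned to have $n$ sites. Conversely, for every $K\ge1$ there are arbitrarily long degree sequences for which $\P(\kappa(G)>K)\ge e^{-CK^2}$.
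\end{theorem}

For size-conditioned trees, the argument in \cite{GNS} uses convergence to the Brownian continuum random tree. Mixing and relaxation times of critical Galton--Watson trees were studied earlier in \cite{CHK,J}. In the generality of Theorem \ref{thm:degrees}, there need not be a scaling limit. We instead rearrange the tree in a way that preserves its law. Assumption-free bounds for the height and width of random trees were obtained in \cite{AD,DK}, and Donderwinkel and Khanfir \cite{DK} also use law-preserving rearrangements for this purpose.

We turn to truncated trees. For finite variance, both $\trel$ and $\tmix$ are of order $m^n$, see \cite{J} and \cite{GNS}. The next result compares the two times without determining their order.

\begin{theorem}\label{thm:finite}
Let $G_n$ consist of the generations $0,\dots,n$ of a Galton--Watson tree with mean $m\in(1,\infty)$. Conditionally on survival, the sequence $(\kappa(G_n))_{n\ge1}$ is tight.
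\end{theorem}

The finite mean is the optimal moment condition in Theorem \ref{thm:finite}, as part (b) of our last result shows. We write $X$ for the number of offspring.

\begin{theorem}\label{thm:infinite}
Let $G_n$ consist of the generations $0,\dots,n$ of a Galton--Watson tree.
\begin{itemize}
\item[(a)] There is a supercritical offspring distribution with $\E[X^\alpha]<\infty$ for all $\alpha\in(0,1)$ such that $(G_n)$ has cutoff almost surely on survival.
\item[(b)] Let $\psi\colon\{0,1,\dots\}\to[1,\infty)$ tend to infinity. There is a supercritical offspring distribution with $\E[X/\psi(X)]<\infty$, and a deterministic sequence $n_j\to\infty$, such that $(G_{n_j})$ has cutoff almost surely on survival.
\end{itemize}
\end{theorem}

The mechanism behind cutoff is the one found in \cite{PS}: a ray carries heavy subtrees at many different scales. The task here is to produce such a ray from a single offspring distribution while keeping the relaxation time small.

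\begin{proof}[Proof of Theorem \ref{thm:main}]
In all three cases, $(\kappa(G_n))$ is tight by Theorems \ref{thm:degrees} and \ref{thm:finite}. By Fatou's lemma, $\P(\kappa(G_{n_j})\to\infty)\le\sup_n\P(\kappa(G_n)>K)$ for every $K$. Let $K\to\infty$ and apply \eqref{eq:BHP}. The last claim follows from Theorem \ref{thm:infinite}.
\end{proof}

\subsection{Outline of the paper}

Section \ref{sec:facts} expresses both times, up to constants, through the sizes of subtrees. In Section \ref{sec:degrees}, we prove Theorem \ref{thm:degrees} by shuffling the sites along a path. In Section \ref{sec:finite}, we prove Theorem \ref{thm:finite} by exchanging subtrees rooted in different generations. Section \ref{sec:infinite} contains the construction for Theorem \ref{thm:infinite}, and Section \ref{sec:open} lists two open questions. The constants $c,C>0$ may change from line to line.

\section{Some facts about relaxation and mixing times}\label{sec:facts}

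Let $G$ be a tree with $N\ge2$ sites and root $o$. We write $|v|$ for the distance of $v$ from $o$, and $u\le v$ if $u$ lies on the path from $o$ to $v$. Let $T_v:=\{u\colon u\ge v\}$, $s(v):=|T_v|$ and $h(v):=\sum_{o<u\le v}s(u)$. We set
\[
H_o:=\max_v h(v),\qquad R_o:=\max_v|v|s(v),\qquad Q_o:=\max_{v\ne o}\frac1{s(v)}\sum_{u\ge v}s(u)^2 .
\]
Let $A_o$ be the smallest constant in the Hardy inequality
\begin{equation}\label{eq:hardy}
\sum_v f(v)^2\le A_o\sum_{\{u,v\}\in E}(f(u)-f(v))^2\qquad\text{for all $f$ with }f(o)=0 .
\end{equation}
A \textbf{centroid} is a site whose removal leaves components with at most $N/2$ sites each. Every tree has one or two centroids.

The two lemmas below are essentially known, and we include the short proofs. The comparison of $A_o$ and $Q_o$ is the Carleson embedding theorem on trees \cite{ARS,AHMV}. For the remaining statements, see \cite[Sections 2--4]{GNS} and \cite{PS2}.

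\begin{lemma}\label{lem:rel}
We have $\max\{R_o,Q_o\}\le A_o\le4Q_o$ and $\trel\le A_o$. If all components of $G-o$ have at most $(1-\delta)N$ sites, then $\trel\ge\delta A_o$.
\end{lemma}

\begin{proof}
By duality, $A_o$ is the best constant in
\[
\sum_{u\ne o}s(u)^2\varphi_u^2\le A_o\sum_{v\neq o}\varphi(v)^2,
\]
where $\varphi\ge0$ and $\varphi_u$ is the average of $\varphi$ over $T_u$. The choice $\varphi=\one_{T_v}$ gives the lower bounds on $A_o$. For the upper bound, let $\varphi^*(v):=\max_{o<u\le v}\varphi_u$. The set $\{\varphi^*>\lambda\}$ is a disjoint union of subtrees $T_w$, and it contains all $u\neq o$ with $\varphi_u>\lambda$. Hence $\sum_{u\colon\varphi_u>\lambda}s(u)^2\le Q_o|\{\varphi^*>\lambda\}|$. Integrating against $2\lambda\,d\lambda$ and using Doob's $L^2$ inequality gives $A_o\le4Q_o$.

The relaxation time is the best constant in \eqref{eq:hardy} when the left-hand side is replaced by $\sum_v(f(v)-\pi(f))^2$. Thus $\trel\le A_o$. Both sides of \eqref{eq:hardy} split over the components of $G-o$, so some optimizer $f$ is supported on one component. By the Cauchy--Schwarz inequality, it satisfies $\sum_v(f(v)-\pi(f))^2\ge\delta\sum_vf(v)^2$.
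\end{proof}

\begin{lemma}\label{lem:mix}
For any root $o$, we have $(H_o-2R_o)/4\le\tmix\le16H_o$.
\end{lemma}

\begin{proof}
Let $\tau_x$ be the hitting time of $x$. The generator maps $h$ to $-1$ outside $o$, so $h(v)=\E_v[\tau_o]$. The function $t\mapsto p_t(o,o)/\pi(o)-1$ is non-increasing with integral $\E_\pi[\tau_o]$, see \cite[Chapters 2 and 3]{AF}. Therefore
\[
4\|p_t(o,\cdot)-\pi\|_{\textup{TV}}^2\le \frac{p_{2t}(o,o)}{\pi(o)}-1\le \frac{H_o}{2t}.
\]
For $t=8H_o$, the distance is at most $1/8$, and also $\P_v(\tau_o>t)\le1/8$. The strong Markov property gives the upper bound.

Let $x$ be a centroid. To leave a component of $G-x$, the walk has to visit $x$. Thus $\P_v(\tau_x\le\tmix)\ge1/4$ for all $v$, and so $\E_v[\tau_x]\le4\tmix$. Since $s(x)\ge N/2$, we also have $\E_x[\tau_o]\le|x|N\le2R_o$. Adding the two estimates gives the lower bound.
\end{proof}

Combining the lemmas, we obtain the following bounds.

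\begin{corollary}\label{cor:kappa}
For any root $o$,
\begin{equation}\label{eq:lower}
\kappa(G)\ge\frac{H_o}{16Q_o}-\frac12 .
\end{equation}
If $o$ is a centroid, then $\kappa(G)\le32H_o/\max\{R_o,Q_o\}$. In particular, a sequence of trees rooted at centroids has cutoff if and only if $H_o/Q_o\to\infty$.
\end{corollary}

\section{Trees with a given degree sequence}\label{sec:degrees}

\subsection{An estimate for random permutations}

Let $x_1,\dots,x_L$ be positive numbers with sum $M$. Put the first $L-1$ of them in uniformly random order, and keep $x_L$ in the last position. Let $S_j$ be the sum of the entries in positions $j,\dots,L$, and set $h:=\sum_jS_j$ and $\rho:=\max_jjS_j$.

\begin{lemma}\label{lem:perm}
There are universal constants $c,C$ such that for all $K\ge32$ and $r\ge0$,
\[
\E\Big[\frac{ML}{\rho}\one_{\{h>K\max\{\rho,r\}\}}\Big]\le Ce^{-cK^2}\,\P(\rho>r).
\]
\end{lemma}

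\begin{proof}
Call an arrangement bad if $h>K\max\{\rho,r\}$. We may assume that one exists, and then $L\ge2$. Let $I_1,\dots,I_k$ be disjoint non-empty subsets of $\{1,\dots,L-1\}$, and let $w_i:=\sum_{a\in I_i}x_a$. We claim that
\begin{equation}\label{eq:blocks}
\P(\rho\le t)\le\prod_{i=1}^k\frac{8t}{w_iL}\qquad\text{for all }t\ge0.
\end{equation}
Let $n_i:=\lfloor2t/w_i\rfloor$, and let $\Sigma_i$ be the sum of those $x_a$, $a\in I_i$, which occupy one of the first $n_i$ positions. If $\rho\le t$, the entries after position $n_i$ sum to less than $w_i/2$, so $\Sigma_i>w_i/2$ for all $i$. For distinct $a_1,\dots,a_k$, the probability that each $x_{a_i}$ is among the first $n_i$ entries is at most $\prod_in_i/(L-1)$. This follows by placing the entries in increasing order of $n_i$. Hence $\E[\prod_i\Sigma_i]\le\prod_iw_in_i/(L-1)$, and Markov's inequality gives \eqref{eq:blocks}.

Fix a bad arrangement for which $\rho$ is maximal, and call this value $\rho_0$. We cut its positions into consecutive blocks. The first block starts at position $1$. If block $i$ starts at a position $j$ with $S_j=\sigma_i$, then block $i+1$ starts at the first position $j'$ with $S_{j'}\le\sigma_i/2$, if there is one. The last position $j''$ of block $i$ satisfies $j''\sigma_i\le2j''S_{j''}\le2\rho_0$. Thus each block contributes at most $2\rho_0$ to $h$.

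Let $k+1$ be the number of blocks with $\sigma_i\ge\rho_0/L$. The other blocks together contribute at most $\rho_0$. Hence $h\le(2k+3)\rho_0$, which gives $k>(K-3)/2$. The first $k$ blocks do not contain $x_L$. Their sums $w_i=\sigma_i-\sigma_{i+1}$ satisfy $w_1\ge M/2$ and $w_i\ge2^{k-i}\rho_0/L$. We apply \eqref{eq:blocks} to the sets of entries in these blocks, and get
\[
\P(\rho\le t)\le\frac{16t}{ML}\Big(\frac{8t}{\rho_0}\Big)^{k-1}2^{-(k-1)(k-2)/2}.
\]
Every bad arrangement has $\rho\le\rho_0$. So the expectation in the lemma is at most
\[
\sum_{a\ge0}\frac{2^{a+1}ML}{\rho_0}\,\P(\rho\le2^{-a}\rho_0)\le64\cdot8^{k-1}2^{-(k-1)(k-2)/2}\le Ce^{-cK^2}.
\]
Finally, the existence of a bad arrangement implies $ML>Kr$. Using \eqref{eq:blocks} with the first block only, we see that $\P(\rho\le r)\le16r/(ML)\le1/2$.
\end{proof}

\subsection{Shuffling along a path}

We first treat a tree whose root is a leaf. The factor $\P(R_o>r)$ in the next lemma will allow us to sum over any number of such trees.

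\begin{lemma}\label{lem:branch}
Let $B$ be uniform among the labeled trees with a given degree sequence in which the root $o$ has degree one. For all $K\ge64$ and $r\ge0$,
\[
\P\big(H_o>K\max\{R_o,r\}\big)\le Ce^{-cK^2}\,\P(R_o>r),
\]
where $c,C$ are universal.
\end{lemma}

\begin{proof}
We start with the deterministic bound
\begin{equation}\label{eq:many}
\sum_{y\colon h(y)\ge H_o/2}|y|\ \ge\ \frac{H_o}2 .
\end{equation}
Let $y^*$ maximize $h$, and let $z$ be the first site on the path to $y^*$ with $h(z)\ge H_o/2$. Then $\sum_{z\le u\le y^*}s(u)\ge H_o/2$. This sum counts only sites $y\ge z$, each at most $|y|$ times, which proves \eqref{eq:many}.

For $y\ne o$, set $\rho(y):=\max_{u\le y}|u|s(u)$, so that $\rho(y)\le R_o\le H_o$. By \eqref{eq:many},
\begin{equation}\label{eq:weight}
\one_{\{H_o>K\max\{R_o,r\}\}}\le\sum_{y\ne o}\frac{2|y|}{\rho(y)}\one_{\{h(y)>\frac K2\max\{\rho(y),r\}\}} .
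\end{equation}
Let $M$ be the number of sites other than $o$, and let $y$ be uniform among them, independently of $B$. Write $o,v_1,\dots,v_L=y$ for the path to $y$. Deleting its edges leaves a component of some size $x_j$ at each $v_j$, and $x_1+\dots+x_L=M$.

Permuting $v_1,\dots,v_{L-1}$, together with their components, preserves all degrees, and different permutations give different trees. Hence, given $y$ and the unordered collection of these rooted components, their order is uniform. Moreover, $s(v_j)=S_j$, $h(y)=h$ and $\rho(y)=\rho$ in the notation of Lemma \ref{lem:perm}. By that lemma, the right-hand side of \eqref{eq:weight} has expectation at most $Ce^{-cK^2}\P(\rho(y)>r)$. We conclude since $\rho(y)\le R_o$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:degrees}]
Fix a site $o$, and condition on the vertex sets $V_1,\dots,V_d$ of the components of $G-o$. This determines whether $o$ is a centroid. The trees induced on the sets $V_j\cup\{o\}$ are then independent, and each is distributed as in Lemma \ref{lem:branch}. Let $H^j$ and $R^j$ be their parameters, so that $H_o=\max_jH^j$ and $R_o=\max_jR^j$. Let $r_j:=\max_{i\ne j}R^i$, with $r_j=0$ if $d=1$. Since $r_j$ is independent of the $j$-th tree, we have under the conditioning, for $K\ge64$,
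\[
\P(H_o>KR_o)\le\sum_j\P\big(H^j>K\max\{R^j,r_j\}\big)\le Ce^{-cK^2}\sum_j\P(R^j>r_j)\le Ce^{-cK^2}.
\]
The last step uses that the events $\{R^j>r_j\}$ are disjoint. As there are at most two centroids, summing over $o$ gives
\[
\P(H_o>KR_o\text{ for some centroid }o)\le2Ce^{-cK^2}.
\]
Now \eqref{eq:gauss} follows from Corollary \ref{cor:kappa}, after adjusting the constants.

Next, take a Galton--Watson tree with offspring distribution $\mu$, conditioned to have $n$ sites. Label it uniformly at random, and forget the root and the order of the children. A labeled tree then has probability proportional to $\sum_x\prod_v\mu(k_{v,x})\,k_{v,x}!$, where $k_{v,x}:=\deg(v)-\one_{\{v\ne x\}}$. This depends only on the degrees, so \eqref{eq:gauss} follows by averaging over the degree sequence.
\end{proof}

\subsection{The Gaussian tail is optimal}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:degrees}]
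Fix $k\ge2$, set $L:=2^k$, and let $D$ be a large integer. We take hubs $u_0,\dots,u_k$ of degrees $d_i:=2^{k-i}D$, together with $\Lambda:=\sum_id_i-2k$ leaves and $(L-1)J$ sites of degree two, where $J:=\Lambda+k$. Suppressing the sites of degree two gives a uniform tree on the hubs and leaves, with $J$ edges. Given this tree, the lengths of its edges are i.i.d.\ geometric on $\{1,2,\dots\}$ with mean $L$, conditioned to sum to $LJ$.

The hubs span a subtree. A given tree on the hubs, with degrees $t_i$, has probability proportional to $\prod_id_i!/(d_i-t_i)!$. For large $D$, this weight lies between $D^{2k}/2$ and $(LD)^{2k}$. There are $(k+1)^{k-1}$ trees on the hubs, so they form the path $u_0,\dots,u_k$ with probability at least $e^{-Ck^2}$.

Condition on this event and let $D\to\infty$. The probability that the edge $\{u_{i-1},u_i\}$ has length $2^i$ for all $i$ converges to
\[
\prod_{i=1}^kL^{-1}(1-1/L)^{2^i-1}\ge L^{-k}/16 .
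\]
The conditioning on the total length has probability of order $D^{-1/2}$ for fixed $k$. Hence, by Chernoff's bound, two further properties hold with probability tending to one. First, all pendant paths have length at most $D^{1/4}$. Second, for each $i$, those at $u_i$ have total length in $[2^{-i-1}B,2^{-i+1}B]$, where $B:=L^2D$. For large $D$, all the above events therefore occur together with probability at least $e^{-Ck^2}$.

In this case, root the tree at $o=u_0$. Every site $v$ with $u_{i-1}<v\le u_i$ satisfies $2^{-i-1}B\le s(v)\le5\cdot2^{-i}B$. Thus $H_o\ge kB/2$, and
\[
\sum_{u\ge v}s(u)^2\le\sum_{j\ge i}25\cdot2^{-j}B^2+D^{1/2}s(v)\le101Bs(v).
\]
For $v$ on a pendant path, the same sum is at most $D^{1/2}s(v)$. So $Q_o\le101B$, and \eqref{eq:lower} gives $\kappa(G)\ge ck-1/2$. Choosing $k$ of order $K$ finishes the proof.
\end{proof}

\section{Galton--Watson trees with finite mean}\label{sec:finite}

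Let $T$ be a Galton--Watson tree with mean $m\in(1,\infty)$ and root $o$, with the usual Ulam--Harris labeling, and let $Z_n$ be the size of generation $n$. We use the Seneta--Heyde theorem \cite{H}: there are constants $c_n$ with $c_{n+1}/c_n\to m$ such that $Z_n/c_n$ has a limit in $(0,\infty)$ almost surely on survival.

Let $s_n(v)$ be the number of sites $u\ge v$ with $|u|\le n$, and let $N_n:=s_n(o)$. We set
\[
F_n(v):=\max_{y\ge v}\sum_{v\le u\le y}s_n(u),\qquad U_n:=\max\Big\{\max_u|u|s_n(u),\ \frac1{N_n}\sum_us_n(u)^2\Big\},
\]
and $F_n:=F_n(o)$. Note that $F_n\ge N_n$ and $U_n\ge N_n$. By Lemma \ref{lem:mix}, $\tmix(G_n)\le16F_n$.

\subsection{Two consequences of the finite mean}

\begin{lemma}\label{lem:U}
Almost surely on survival, $\sup_{n\geq1}U_n/\trel(G_n)<\infty$.
\end{lemma}

\begin{proof}
Almost surely on survival, some site $x$ has two children with infinitely many descendants. By the Seneta--Heyde theorem, there is a random $\delta>0$ such that both children carry at least $\delta N_n$ sites of $G_n$ for all large $n$. Rooting $G_n$ at $x$, Lemma \ref{lem:rel} gives $\trel\ge\delta A_x$ and $A_x\ge R_x\ge\delta N_n$. The inequality $f(v)^2\le2(f(v)-f(x))^2+2f(x)^2$ shows that $A_o\le2A_x+2|x|N_n$. We conclude since $U_n\le N_n+A_o$, again by Lemma \ref{lem:rel}.
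\end{proof}

\begin{lemma}\label{lem:good}
There are integers $i,b\ge1$ such that, conditionally on survival, the probability of
\[
\mathcal G_n:=\{F_{n-i}\le F_n/32\}\cap\{N_n\le bZ_{n-i}\}
\]
tends to one.
\end{lemma}

\begin{proof}
Fix $a\in(1,m)$, and choose $i$ with $a^i\ge64$. On survival, $N_n/Z_{n-i}\to m^{i+1}/(m-1)$ almost surely, which determines a suitable $b$.

Let $\xi_1,\xi_2,\dots$ be the offspring numbers in $T_v$ in breadth-first order, extended to an i.i.d.\ sequence. For $r\ge|v|$, we have $s_{r+1}(v)=1+\xi_1+\dots+\xi_{s_r(v)}$. Since the $\xi_j$ are non-negative, Chernoff's bound gives
\[
\P(\xi_1+\dots+\xi_k<ak\text{ for some }k\ge x)\le Ce^{-cx}.
\]
We take $x=\lambda n$ for a large constant $\lambda$ and use $\E[N_n]\le Cm^n$. With probability tending to one, $s_r(v)\ge\lambda n$ then implies $s_{r+1}(v)\ge as_r(v)$, simultaneously for all $v\in G_n$ and all $r$. In this case $s_{n-i}(v)\le s_n(v)/64+\lambda n$ for all $v$, and so $F_{n-i}\le F_n/64+\lambda n(n+1)$. On survival, $F_n\ge N_n$ grows exponentially, and the claim follows.
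\end{proof}

\subsection{Exchanging two subtrees}

Suppose that $F_n$ is much larger than $U_n$. We cut an optimal path near the point where a fixed fraction of its sum remains, and move the subtree at this point $i$ generations closer to the root. There are many possible new positions. On the other hand, the moved subtree can be recognized in the new tree, and there are few possible old positions.

\begin{proposition}\label{pro:switch}
There is a constant $C=C(i,b)$ such that for all $n>i$ and $K\ge1$,
\[
\P\big(\mathcal G_n\cap\{F_n>KU_n\}\big)\le C/K .
\]
\end{proposition}

\begin{proof}
We may assume $K\ge16(2b+i+3)$. Call $T$ bad if it belongs to the event in question. For a bad tree, write $N=N_n$ and $U=U_n$, and let $\theta$ be the integer power of two with $4\theta\le F_n<8\theta$. Then
\begin{equation}\label{eq:theta}
U<8\theta/K,\qquad(2b+i+3)U\le\theta/2,\qquad F_{n-i}<\theta/4 .
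\end{equation}

\emph{Step 1: the exchange.} Choose a path in $G_n$ attaining $F_n$ by some fixed rule. Let $z$ be its last site with $F_n(z)\ge\theta$, and let $j:=|z|$. All strict descendants $u$ of $z$ have $F_n(u)<\theta$. Hence
\begin{equation}\label{eq:z}
\theta\le F_n(z)<\theta+U,\qquad jN\ge\sum_{u<z}s_n(u)>3\theta-U .
\end{equation}
In particular, $j>i$. The ancestor $\hat z$ of $z$ in generation $j-i$ satisfies $s_n(\hat z)\le N/(2b)$. Otherwise, we would have $j-i<2bU/N$ and $jN<(2b+i)U$, contradicting \eqref{eq:theta} and \eqref{eq:z}.

Call $(T,z,z')$ \textbf{admissible} if $T$ is bad, $z$ is the site chosen above, and $z'\ne\hat z$ is a site of $T$ in generation $j-i$. Summing over all such $z'$, we have
\begin{equation}\label{eq:forward}
\sum_{z'}s_{n-i}(z')\ge Z_{n-i}-s_n(\hat z)\ge\frac N{2b}.
\end{equation}
Every admissible triple also satisfies
\begin{equation}\label{eq:small}
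js_n(z)\le U,\qquad js_n(z')\le U+iN\le(i+1)U .
\end{equation}
Let $T'$ be obtained from the whole tree $T$ by exchanging the subtrees at $z$ and $z'$. Quantities with a prime refer to $T'$.

\emph{Step 2: $T'$ determines $\theta$ and $z'$.} A site $u$ outside the two exchanged subtrees has
\[
s'_{n-i}(u)\le s_{n-i}(u)+\one_{\{u<z'\}}s_n(z)+\one_{\{u<z\}}s_n(z').
\]
By \eqref{eq:small}, such sites contribute at most $F_{n-i}+(i+2)U$ to the sum of $s'_{n-i}$ along any path from the root. The sites of $T'_z$ contribute at most $F_{n-2i}(z')\le F_{n-i}$. Thus, by \eqref{eq:theta}, every path from the root avoiding $z'$ has sum less than $\theta$.

On the other hand, $F'_{n-i}(z')=F_n(z)$, and all strict descendants $u$ of $z'$ in $T'$ have $F'_{n-i}(u)<\theta$. Together with \eqref{eq:theta} and \eqref{eq:z}, this shows that
\[
\theta\le F'_{n-i}<2\theta,\qquad\{u\colon F'_{n-i}(u)\ge\theta\}=\{u\colon u\le z'\}.
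\]
So $\theta$, $z'$ and $j=|z'|+i$ are functions of $T'$ alone.

\emph{Step 3: there are few choices for $z$.} Let $\nu(u)$ be the number of sites of $T'_u\setminus T'_{z'}$ in generations at most $n$. By Step 2, $\nu$ is also a function of $T'$. We have $\nu(z)=s_{n-i}(z')$. For $|u|<j$ with $u\not\ge z'$, we have
\[
\nu(u)=s_n(u)-\one_{\{u<z'\}}s_n(z')+\one_{\{u<z\}}\big(\nu(z)-s_n(z)\big),
\]
while $\nu(u)=0$ for $u\ge z'$. In particular, $\nu(o)\le N$. Every site of generation $n-i$ of $T$ which does not descend from $\hat z$ is counted by $\nu(o)$, possibly in its new position. Hence $\nu(o)\ge N/(2b)$. Using \eqref{eq:theta}, \eqref{eq:z} and \eqref{eq:small}, we obtain
\begin{align}
\sum_{u<z}\nu(u)&\ge3\theta-(i+3)U\ge\theta,\label{eq:nu1}\\
\sum_{|u|<j}\nu(u)^2&\le2NU+2j\nu(z)^2\le(2i+4)NU\le C\theta\nu(o)/K .\label{eq:nu2}
\end{align}
Now fix a tree $T'$ which arises from some admissible triple, and let $\mathcal Z(T')$ be the set of sites $z$ occurring in such triples. Then \eqref{eq:nu2} holds for $T'$, and \eqref{eq:nu1} holds for all $z\in\mathcal Z(T')$. Therefore
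\begin{equation}\label{eq:backward}
\sum_{z\in\mathcal Z(T')}\nu(z)\le\frac1\theta\sum_{|z|=j}\nu(z)\sum_{u<z}\nu(u)\le\frac1\theta\sum_{|u|<j}\nu(u)^2\le\frac{C\nu(o)}K .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:forward} and $\nu(o)\le N$,
\[
\P(T\text{ is bad})\le2b\sum_{z,z'}\E\Big[\one_{\{(T,z,z')\text{ is admissible}\}}\frac{\nu(z)}{\nu(o)}\Big],
\]
where the sum runs over pairs of incomparable Ulam--Harris words. For each fixed pair, the exchange is an involution of the event $\{z,z'\in T\}$, and it preserves $\P$ by the branching property. We change variables from $T$ to $T'$ in each term. By Step 2, only one $z'$ contributes for a given $T'$. By \eqref{eq:backward}, the sum over $z$ is at most $C/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:good} and Proposition \ref{pro:switch}, the sequence $(F_n/U_n)$ is tight conditionally on survival. Since $\kappa(G_n)\le16(F_n/U_n)\cdot U_n/\trel(G_n)$, the theorem follows from Lemma \ref{lem:U}.
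\end{proof}

\section{Galton--Watson trees with cutoff}\label{sec:infinite}

When the mean is infinite, the population can grow by an unbounded factor in a single generation. An atom of the offspring distribution can then be absent up to some generation, and appear in many copies in the next one. We use this to place many heavy families at prescribed heights.

\subsection{The offspring distribution}

Let $L_i:=2^{8^i}$ for $i\ge1$, so that $L_{i+1}=L_i^8$. We call these integers \textbf{special}. For $r\ge1$, set
\[
(\varepsilon_r,q_r):=\begin{cases}(r^{-1},r^{-3/4})&\text{if $r$ is special},\\(4^{-r},15/16)&\text{otherwise},\end{cases}
\]
and let $(\varepsilon_0,q_0):=(2,1)$. Define $m_0:=16$ and $m_r:=m_{r-1}/(1-q_r)$. Then $16\cdot8^r\le m_r\le16^{r+1}$.

Fix a non-decreasing sequence $(\gamma_r)_{r\ge1}$ of positive integers, and let $g_0:=0$ and $g_r:=\gamma_1+\dots+\gamma_r$. Define $c_0:=1$ and $c_{l+1}:=m_rc_l$ for $g_r\le l<g_{r+1}$. Finally, set
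\[
D_r:=\lceil\varepsilon_rc_{g_r+1}\rceil,\qquad p_r:=q_rm_r/D_r,\qquad e_r:=D_r/c_{g_r+1}.
\]
Since $c_{g_r}\ge16^r$, we have
\begin{equation}\label{eq:param}
\varepsilon_r\le e_r\le2\varepsilon_r,\qquad p_rc_{g_r}=q_r/e_r\le4^r,\qquad\sum_{t\le r}p_tD_t=m_r .
\end{equation}
In particular, $p_0=1/2$ and $\sum_{r\ge1}p_r\le1/3$. Independently, each site has \textbf{type} $r$ and $D_r$ children with probability $p_r$. With the remaining probability, it has no type and no children. This defines a Galton--Watson tree $T$ with infinite mean.

\subsection{Scheduled trees}

A \textbf{scheduled tree} is obtained as follows. We give the root some \textbf{level} $k\ge0$, and give its descendants in generation $j$ the level $k+j$. A site of type $r$ keeps its children only if its level is at least $g_r$. By \eqref{eq:param}, the mean number of children at level $l$ is $c_{l+1}/c_l$.

Let $Y_l(v)$ be the number of sites $u\geq v$ at level $l$, divided by $c_l$. Starting from the level of $v$, this is a martingale in $l$. Let $Y(v):=\sup_lY_l(v)$, and let $W$ be the limit of the martingale of the root. The conditional variance of $Y_{l+1}(v)-Y_l(v)$ is at most $\beta_lY_l(v)$, where
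\[
\beta_l:=\sum_{r\le t}\frac{p_rD_r}{m_t}\cdot\frac{D_r}{c_{l+1}}\qquad\text{for }g_t\le l<g_{t+1}.
\]
The term with $r=t$ and $l=g_t$ equals $q_te_t$. Since $D_r\le2c_{g_r+1}$, all the other terms with $g_t\le l<g_{t+1}$ add up to at most $6/m_t$. Hence
\begin{equation}\label{eq:beta}
\sum_{g_t\le l<g_{t+1}}\beta_l\le C4^{-t}+2t^{-7/4}\one_{\{t\text{ is special}\}},
\end{equation}
and the second summand comes only from the sites of type $t$ at level $g_t$.

Let $\Sigma_t$ be the sum of $Y(v)^2$, and $\Phi_t$ the maximum of $Y(v)$, over the sites $v$ at level $g_t$. We set both to zero if there are no such sites. The expected number of these sites is at most $c_{g_t}$. So Doob's inequality and \eqref{eq:beta} give
\begin{equation}\label{eq:second}
\E[\Sigma_t]\le4\Big(\frac1{c_{g_t}}+\sum_{l\ge g_t}\beta_l\Big)\le C\big(4^{-t}+L_{i+1}^{-7/4}\big)\qquad\text{for }L_i<t\le L_{i+1}.
\end{equation}

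\begin{lemma}\label{lem:scheduled}
Almost surely, a scheduled tree has the following properties.
\begin{itemize}
\item[(i)] For all large $i$, $\sum_{t>L_i}\Sigma_t\le1/L_i$.
\item[(ii)] For all large $i$, $\sum_{L_i<t\le L_{i+1}}\Phi_t\le4$.
\item[(iii)] If $W>0$, there is a ray such that for all large $i$, its site $x_i$ at level $g_{L_i}$ has type $L_i$ and satisfies $Y_l(x_i)\ge1/(2L_i)$ for all $l>g_{L_i}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:second}, the sum in (i) has expectation at most $CL_i^{-6}$. So (i) follows from Markov's inequality and the Borel--Cantelli lemma.

For (ii), write $L=L_{i+1}$ and $t_0=\sqrt L$. Since $\Phi_t\le\Sigma_t^{1/2}$, the sum over $L_i<t\le t_0$ has expectation at most $C(2^{-L_i}+L^{-3/8})$. It thus tends to zero almost surely. As $\Phi_t\le\Phi_{t_0}$ for $t\ge t_0$, it remains to show that $\Phi_{t_0}\le3/L$ for all large $i$.

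For $v$ at level $g_{t_0}$, let $J(v)$ be the number of its descendants of type $L$ at level $g_L$. Summing over these $v$, and using only the variances up to level $g_L$, we get
\[
\E\Big[\sum_vJ(v)(J(v)-1)\Big]\le(p_Lc_{g_L})^2\,\E\Big[\sum_vY_{g_L}(v)^2\Big]\le CL^{1/2}4^{-t_0}.
\]
Next, consider
\[
\hat Y_l(v):=Y_l(v)-\one_{\{l>g_L\}}\big(e_LJ(v)-q_LY_{g_L}(v)\big).
\]
This is a martingale. It has the same increments as $Y_l(v)$, except that the sites of type $L$ at level $g_L$ no longer contribute. As in \eqref{eq:second}, we obtain $\E[\sum_v\sup_l\hat Y_l(v)^2]\le CL^{-14}$. By the Borel--Cantelli lemma, for all large $i$ every $v$ satisfies $J(v)\le1$ and $\sup_l\hat Y_l(v)\le1/L$. Then $Y(v)\le1/L+e_L\le3/L$, which proves (ii).

For (iii), write $L=L_i$ and $L'=L_{i+1}$. Let $x$ be a site of type $L$ at level $g_L$. Then $Y_{g_L+1}(x)=e_L\ge1/L$, and the later increments have total variance at most $Ce_LL^{-14}$. By the maximal inequality, $\inf_{l>g_L}Y_l(x)<1/(2L)$ has probability at most $CL^{-13}$. By \eqref{eq:param}, $p_{L'}c_{g_{L'}}\ge L^2/2$. Hence, given $Y_{g_{L'}}(x)\ge1/(2L)$, the site $x$ has no descendant of type $L'$ at level $g_{L'}$ with probability at most $e^{-L/4}$.

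The expected number of sites $x$ is at most $L^{1/4}$. So, for all large $i$, neither failure occurs for any $x$. It remains to see that such sites exist when $W>0$. The probability that level $g_L$ has at least $L^{-1/8}c_{g_L}$ sites, none of them of type $L$, is at most $\exp(-L^{1/8}/2)$. Another application of the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:positive}
There is a constant $p>0$ such that for every $r$, a scheduled tree whose root has type $r$ and level $g_r$ satisfies $\P(W>0)\ge p$.
\end{lemma}

\begin{proof}
For every special $L>r$, remove the children of the sites of type $L$ at level $g_L$. This multiplies the mean number of children at that level by $1-q_L$, and the product of all these factors is at least $1/2$. Divide the remaining population at level $l$ by $c_l$ and by the factors with $g_L<l$. We obtain a martingale which starts at level $g_r+1$ with the value $e_r\ge4^{-r}$. By \eqref{eq:beta} and the sentence following it, its variance is at most $Ce_r\sum_{t\ge r}4^{-t}\le Ce_r^2$. By the second moment method, its limit is positive with probability bounded away from zero.
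\end{proof}

We now show that $T$ itself eventually follows the schedule, up to a random shift.

\begin{lemma}\label{lem:shift}
Almost surely on survival, there are integers $\sigma$ and $k_0\ge|\sigma|$ with the following property. If every site $v$ gets the level $|v|+\sigma$, then no site with $|v|\ge k_0$ loses its children. Moreover, the resulting scheduled trees rooted in generation $k_0$ all satisfy (i)--(iii) of Lemma \ref{lem:scheduled}, and at least one of them has $W>0$.
\end{lemma}

\begin{proof}
Define the \textbf{lead} of a site $x$ of type $r$ as $g_r-|x|$. For $a\in\Z$ with $|x|+a\ge0$, let $T_x^a$ be the scheduled tree obtained from $T_x$ using the levels $|v|+a$. In other words, we remove the children of the sites with lead larger than $a$. Let $W_x^a$ be its martingale limit. Almost surely, Lemma \ref{lem:scheduled} applies to all these countably many trees.

Let $a\ge0$. Among the sites with lead larger than $a$, any one of minimal generation belongs to $T_o^a$. Hence the probability that there is such a site is at most
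\[
\frac1{c_a}\sum_{r\ge1}p_r\sum_{l<g_r}c_l\le\frac1{c_a}\sum_{r\ge1}\frac{2p_rc_{g_r}}{m_{r-1}}\le\frac C{c_a},
\]
by \eqref{eq:param}. So the leads are almost surely bounded from above.

On survival, every generation contains a site with a type. By Lemma \ref{lem:positive} and L\'evy's zero-one law, there is almost surely a site $x$, with some lead $a$, such that $W_x^a>0$. By Lemma \ref{lem:scheduled}(iii), infinitely many sites then have lead $a$. Thus there is a largest integer $\sigma$ which is the lead of infinitely many sites. Choose $k_0\ge|\sigma|$ such that no site in generation $k_0$ or later has a larger lead.

Apply Lemma \ref{lem:positive} and L\'evy's zero-one law again, now for each fixed pair $(a,k)$. Almost surely, if infinitely many sites have lead $a$, then one of them satisfies $|x|\ge k$ and $W_x^a>0$. Taking $(a,k)=(\sigma,k_0)$ finishes the proof.
\end{proof}

\subsection{Mixing and relaxation times of the truncated tree}

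\begin{proposition}\label{pro:ratio}
Almost surely on survival, there are finite random constants $C$ and $i_0$ such that the following holds for all large $n$. If $r$ is given by $g_r\le n+\sigma<g_{r+1}$, then
\begin{equation}\label{eq:ratio}
\kappa(G_n)\ge\frac1C\sum_{i>i_0\colon L_i<r}\frac{\gamma_{L_i/2}}{\gamma_{r+1}}-\frac12 .
\end{equation}
\end{proposition}

\begin{proof}
We use the levels from Lemma \ref{lem:shift}, and allow $C$ to depend on the tree. Choose $i_0$ such that $g_{L_{i_0}}\ge k_0+\sigma$, and such that (i)--(iii) of Lemma \ref{lem:scheduled} apply for all $i\ge i_0$ in the finitely many trees rooted in generation $k_0$.

Write $\bar c:=c_{n+\sigma}$ and $\Gamma:=\gamma_{r+1}$, and let $s$ denote the subtree sizes in $G_n$. Then $s(v)\le2\bar c\,Y(v)$ for $|v|\ge k_0$, and so $s(o)\le C\bar c$. Each interval $[g_t,g_{t+1})$ contains at most $\Gamma$ levels of $G_n$. Beyond generation $k_0$, both the maximum of $s$ and the sum of $s^2$ over a level are non-increasing in the level.

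We claim that $Q_o\le C\Gamma\bar c$. Fix $v\ne o$ in $G_n$, and let $i>i_0$ be minimal with $s(v)\ge\bar c/L_i$. Then $L_{i-1}s(v)\le C\bar c$. We split $\sum_{u\ge v}s(u)^2$ into three parts, according to the level of $u$.
\begin{itemize}
\item There are at most $C\Gamma L_{i-1}$ levels of $G_n$ below $g_{L_{i-1}+1}$, and each contributes at most $s(v)^2$. In total, this is at most $C\Gamma\bar c\,s(v)$.
\item A level in $[g_t,g_{t+1})$ with $L_{i-1}<t\le L_i$ contributes at most $s(v)$ times the maximum of $s$ at level $g_t$. By (ii), the total is at most $C\Gamma\bar c\,s(v)$.
\item By (i), the levels in $[g_t,g_{t+1})$ with $t>L_i$ together contribute at most $C\Gamma\bar c^{\,2}/L_i\le C\Gamma\bar c\,s(v)$.
\end{itemize}
This proves the claim.

Next, consider the ray from (iii). For $i>i_0$ with $L_i<r$, each of its sites with level in $(g_{L_i/2},g_{L_i}]$ satisfies $s\ge\bar c/(2L_i)$. These intervals are disjoint, and the $i$-th one has length at least $\gamma_{L_i/2}L_i/2$. Hence
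\[
H_o\ge\frac{\bar c}4\sum_{i>i_0\colon L_i<r}\gamma_{L_i/2},
\]
and \eqref{eq:ratio} follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For (a), take $\gamma_r=1$ for all $r$. The right-hand side of \eqref{eq:ratio} is then of order $\log\log n$, so there is cutoff by \eqref{eq:BHP}. Moreover, $D_r\ge4^{-r}8^{r^2/2}$, and thus for $\alpha\in(0,1)$,
\[
\E[X^\alpha]\le\sum_r16^{r+1}D_r^{\alpha-1}<\infty .
\]

For (b), choose increasing integers $\Gamma_j\geq1$ such that $\psi(x)\ge32^{L_{(j+1)^2}}$ for all $x\ge\Gamma_j$. Set $\gamma_r:=1$ for $r\le L_1$, and $\gamma_r:=\Gamma_j$ for $L_{j^2}<r\le L_{(j+1)^2}$. In the latter range, $D_r\ge4^{g_r}\ge\Gamma_j$, and so $\psi(D_r)\ge32^r$. Since $p_rD_r\le16^{r+1}$, we get $\E[X/\psi(X)]<\infty$.

Let $n_j:=g_{L/2}$ with $L=L_{(j+1)^2}$. For all large $j$, the index $r$ belonging to $n=n_j$ lies in $[L/4,L)$. Each of the $2j$ indices $i$ with $j^2<i<(j+1)^2$ then contributes $1$ to the sum in \eqref{eq:ratio}. Hence $\kappa(G_{n_j})\to\infty$ almost surely on survival, and we conclude by \eqref{eq:BHP}.
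\end{proof}

\begin{remark}
In (a), Lemma \ref{lem:shift} shows that $Z_n/c_{n+\sigma}$ has a positive finite limit on survival. So $G_n$ has height $n$ and $\exp(\Theta(n^2))$ sites, and all but a vanishing fraction of them lie in the last generation. Cutoff is thus possible on trees which are very short and fat, as asked in \cite[Question 6.2]{GNS}.
\end{remark}

\section{Open questions}\label{sec:open}

Theorems \ref{thm:finite} and \ref{thm:infinite}(b) identify the moment condition which excludes cutoff along every deterministic subsequence. For the full sequence alone, we have only shown that a finite mean suffices, and that finite moments of all orders below one do not.

\begin{question}
For which functions $\psi$ does $\E[X/\psi(X)]<\infty$ exclude cutoff along the full sequence of truncations?
\end{question}

The bound in Proposition \ref{pro:switch} is much weaker than \eqref{eq:gauss}, and its constant depends on the offspring distribution.

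\begin{question}
In the setting of Theorem \ref{thm:finite}, is $\limsup_n\P(\kappa(G_n)>K\mid\textup{survival})$ bounded by $Ce^{-cK^2}$ with universal constants?
\end{question}

\end{document}
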